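\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Lifetime of the ground state in a lossy cavity Bose--Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast photon loss takes a lattice Bose gas in a transversely pumped resonator out of its ground state. We do not eliminate the cavity mode, and we do not expand in the pump strength, the interaction or the tunneling. For any ground state that is a pure and linearly stable phase, gapped or not, we prove that in the thermodynamic limit the survival probability decays at the rate $\Gamma=\int_0^\infty\frac{d\omega}{2\pi}\ln[1+f(\omega)]$. Here $f$ is the continuous part of the dynamic structure factor, multiplied by the cavity noise spectrum and screened by a dielectric function. We also obtain the long-time statistics of the absorbed energy. The golden-rule heating rate in current use is the weak-pump approximation of our result, and can exceed it by an arbitrarily large factor. The rate $\Gamma$ stays bounded as the self-organisation threshold is approached, and it can be positive in spite of a gap. We verify the two assumptions for the Mott and charge-density-wave phases at small tunneling in any dimension, and for a gapless hard-core gas.
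\end{abstract}

\maketitle

\section{Introduction}

An optical resonator makes all the atoms inside it interact with the same light field. With ultracold gases this gives a tunable interaction of infinite range, which can order the gas into a density pattern \cite{Ritsch}. The mirrors that define the mode also transmit light. The outgoing photons carry information on the atomic density, and the back-action of this measurement limits the time for which the gas can be treated as a closed system.

The limitation matters most when the atoms move in an optical lattice, since tunneling is slow. Experiments of this kind have found superfluid, supersolid, Mott and charge-density-wave (CDW) phases \cite{Klinder,Landig}. These are usually interpreted as ground states of a Hamiltonian, although the state reached at very long times is hot \cite{Chiacchio,Bezvershenko}.

Nagy, K\'onya, Domokos and Szirmai asked how long the ground-state description lasts \cite{Nagy}. They eliminated the cavity adiabatically and treated its noise as white. For a weakly interacting condensate they derived a depletion rate, valid for times shorter than the period of the soft mode. For the insulators at zero tunneling they found only a broadening of the excitations. Later work has covered arbitrary interactions with a golden-rule heating rate, argued to be exact in the thermodynamic limit \cite{Bezvershenko,Tolle}. Kinetic equations for fermions have likewise been solved with the bare photon propagator \cite{Piazza,Sueiro}. Piazza and Strack pointed out that the polarisation of the gas must be included near threshold \cite{Piazza}, as it is in the kinetic theory of classical particles \cite{Griesser}. To our knowledge, neither the survival probability of the interacting ground state nor its heating rate at finite pump strength has been derived exactly.

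In this paper we derive both, together with the long-time statistics of the absorbed energy. Section~\ref{sec:model} defines the model and our two assumptions. In Sec.~\ref{sec:eff} we show that the cavity sees the gas as a free Bose field. Section~\ref{sec:decay} solves the resulting dynamics at long times and arrives at the main result, Eq.~\eqref{eq:main}. We apply it to the different phases in Sec.~\ref{sec:phases} and summarise in Sec.~\ref{sec:sum}.

\section{Cavity Bose--Hubbard model}
\label{sec:model}

We take the model of Ref.~\cite{Nagy} on a periodic $d$-dimensional cubic lattice with even side and $M$ sites. With $\hbar=1$,
\begin{equation}
H=T+\frac U2\sum_jn_j(n_j-1)+\delta\,a^\dagger a+\eta(a+a^\dagger)D,
\end{equation}
where $T=-J\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)$ is the tunneling term and $D=\sum_j(-1)^jn_j$ is the even--odd imbalance. We assume $J>0$, $U>0$ and red detuning, $\delta=-\Delta_C>0$. The occupation numbers are not truncated, and hard-core bosons ($U=\infty$) are also allowed. The photon number decays at the rate $2\kappa>0$. In the thermodynamic limit $N/M\to\rho$ and $\lambda_M=\eta\sqrt M\to\lambda>0$.

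The $N$ atoms start in the ground state $\psi$ of
\begin{equation}
H_0=T+\frac U2\sum_jn_j(n_j-1)+hD,\qquad h=-\frac{2\delta\eta^2}{\delta^2+\kappa^2}\langle D\rangle .
\label{eq:H0}
\end{equation}
This state is unique by the Perron--Frobenius theorem, and $\langle\cdot\rangle$ denotes averages in it. The cavity starts in the coherent state of amplitude $-\eta\langle D\rangle/(\delta-i\kappa)$. In the homogeneous phases $h=0$ and the cavity is empty. In the ordered phases we keep $h\neq0$ fixed and let Eq.~\eqref{eq:H0} determine $\lambda_M$.

Let $E_N$ be the ground-state energy. After the coherent amplitude is subtracted from $a$, the Hamiltonian becomes, with no approximation,
\begin{equation}
H=K+\delta\,a^\dagger a+\lambda_M(a+a^\dagger)\Phi,\qquad K=H_0-E_N,\qquad \Phi=\frac{D-\langle D\rangle}{\sqrt M},
\end{equation}
and the loss term keeps its form. We write $A(t)=e^{iKt}Ae^{-iKt}$. The Heisenberg--Langevin model is then equivalent, in the interaction picture, to
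\begin{equation}
i\partial_t\Psi_M=\lambda_MR(t)\Phi(t)\Psi_M,\qquad\Psi_M(0)=\psi\otimes|\mathrm{vac}\rangle .
\label{eq:schr}
\end{equation}
Here $R(t)$ is the quadrature $a+a^\dagger$ of the empty damped cavity. It is a free field with vacuum correlation function $e^{-i\delta(t-t')-\kappa|t-t'|}$ \cite{Nagy,Tamascelli}. The quantity we study is
\begin{equation}
G_M(s,t)=\big(\Psi_M(t),e^{-sK}\Psi_M(t)\big),\qquad0<s\le\infty .
\end{equation}
It is the Laplace transform of the distribution of the absorbed energy. At $s=\infty$ it is the probability that the atoms are in $\psi$ at time $t$.

The gas will enter only through the spectral measure $\sigma_M$, defined by $\langle\Phi(t)\Phi\rangle=\int e^{-i\omega t}d\sigma_M(\omega)$. For a limit $\sigma$ of these measures we introduce, for $\Im z>0$, the atomic and cavity susceptibilities and the dielectric function,
\begin{equation}
\chi_\pm(z)=\int\frac{d\sigma(\omega)}{\omega\mp z},\qquad\chi=\chi_++\chi_-,\qquad
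\chi_C(z)=\frac{2\delta}{\delta^2+(\kappa-iz)^2},\qquad\epsilon=1-\lambda^2\chi_C\chi .
\end{equation}
Values at real frequencies are boundary values. We make two assumptions.

(A) \emph{The phase is pure.} Let $O$ be a bounded, number-conserving operator on finitely many sites, and let $\bar O$ be its average over the translations that preserve the sublattices. Then $\|(\bar O-\langle\bar O\rangle)\psi\|\to0$ as $M\to\infty$.

(B) \emph{The phase is linearly stable.} The measures $\sigma_M$ converge weakly to a finite measure $\sigma$ on $[0,\infty)$, and $\lambda^2\chi_C(0)\chi(0)<1$. In particular $\int d\sigma/\omega<\infty$.

We assume neither a gap, nor a rate of decay of correlations, nor any smoothness of $\sigma$.

\section{Effective dynamics of the atoms}
\label{sec:eff}

Gaussian fluctuation fields are known for clustering states \cite{GVV}, and reservoirs of independent constituents are known to act as oscillator baths \cite{Fantechi}. We need the convergence of the state vector itself under (A) and (B), and we prove it here. The guiding idea comes from the theory of generalised free fields \cite{Greenberg}: a field with c-number commutators and positive energy is free.

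Constants $C$ are independent of $M$ and of the sites involved. Let $P_E$ project onto $K\le E$. For $u\in C_c^\infty(\mathbb R)$ we define
\begin{equation}
A[u]=\int dt\,\check u(t)A(t),\qquad u(\omega)=\int dt\,\check u(t)e^{i\omega t}.
\end{equation}
Between eigenstates of $K$ this multiplies each matrix element of $A$ by $u$ at the transition frequency. Hence $A[u]P_E=P_{E'}A[u]P_E$ for some $E'$ independent of $M$.

\subsection{Locality at low energy}

We first show that the local occupation is controlled by the excitation energy,
\begin{equation}
x_p(\xi):=\max_j\|(n_j+1)^p\xi\|\le C_p\|(K+1)^p\xi\|,\qquad p=0,1,2,\dots,
\label{eq:number}
\end{equation}
for every $N$-particle vector $\xi$. This is trivial for $U=\infty$, so let $U$ be finite.

In the ground state $\psi'$ of $N-1$ atoms, comparison with a Fock state gives $\sum_j(\psi',n_j^2\psi')\le CM$. Therefore $\sum_j(\psi',b_j[H_0,b_j^\dagger]\psi')\le CM$. Since $\sum_j\|b_j^\dagger\psi'\|^2\ge M$, the trial vectors $b_j^\dagger\psi'$ give $E_N-E_{N-1}\le C$. With $A=b_j(n_j+1)^p$ it follows that
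\begin{equation}
-C\|A\xi\|^2\le\big(A\xi,(H_0-E_N)A\xi\big)=\Re(A^\dagger A\xi,K\xi)+\Re\big(A\xi,[H_0,A]\xi\big).
\end{equation}
The on-site part of the commutator is $-A[U(n_j-1)\pm h]$. The tunneling part obeys
$\|[T,A]\xi\|\le C\sum_i\|(n_j+1)^p(n_i+1)^{1/2}\xi\|\le Cx_{p+1/2}(\xi)$, where $i$ runs over the neighbours of $j$. Maximising over $j$, we get
\begin{equation}
Ux_{p+1}(\xi)^2\le x_{p+1}(\xi)\,x_p(K\xi)+Cx_{p+1/2}(\xi)^2 .
\end{equation}
As $x_{p+1/2}^2\le x_px_{p+1}$, this yields $x_{p+1}(\xi)\le C[x_p(\xi)+x_p(K\xi)]$. Equation~\eqref{eq:number} follows by induction.

Nested commutators of $K$ with $n_j$ are local polynomials in $b$ and $b^\dagger$. Thus Eq.~\eqref{eq:number} implies $\|(K+1)^pn_jP_E\|\le C$. It also bounds the third moment of $\sigma_M$, which is the expectation of $O(M)$ such polynomials divided by $M$. Together with the $f$-sum rule we have
\begin{equation}
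\int\omega\,d\sigma_M=\frac{2|\langle T\rangle|}M\le\frac{4dJN}M,\qquad\int\omega^3d\sigma_M\le C .
\label{eq:moments}
\end{equation}

Next we localise $n_j[u]$. For each $r\ge1$ there is a number-conserving operator $Y_{j,r}$, supported within distance $r$ of $j$, such that for all $p$ and $E$
\begin{equation}
\|Y_{j,r}\|\le Cr^{1/2},\qquad\|(n_j[u]-Y_{j,r})P_E\|\le C_{p,E}\,r^{-p}.
\label{eq:local}
\end{equation}
The construction uses a local cutoff on the occupation, as in Ref.~\cite{Kuwahara}. Put $n_*=\lceil r^{1/2}\rceil$ and $\bar n_j=\min(n_j,n_*)$. Obtain $H'$ from $H_0$ by compressing the tunneling term of every bond that touches the ball of radius $r$ to occupations $\le n_*$ at both of its ends. These terms then have norm at most $2Jn_*$. By Eq.~\eqref{eq:number}, $\|(H_0-H')(K+1)^{-p}\|\le Cr^dn_*^{1-p}$. Now write
\begin{multline}
\big(n_j(t)-e^{iH't}\bar n_je^{-iH't}\big)P_E=(e^{iH_0t}-e^{iH't})\,n_je^{-iH_0t}P_E\\
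+e^{iH't}(n_j-\bar n_j)e^{-iH_0t}P_E+e^{iH't}\bar n_j(e^{-iH_0t}-e^{-iH't})P_E .
\end{multline}
Duhamel's formula and the preceding bounds show that each term is at most $C(1+|t|)r^dn_*^{2-p}$.

Let $Y(t)$ be the evolution of $\bar n_j$ under the terms of $H'$ inside the ball. The Lieb--Robinson bound holds for bounded bond terms and arbitrary on-site terms \cite{NRSS}. Applied to the commutator of $Y(t)$ with the boundary bonds, it gives
\begin{equation}
\|e^{iH't}\bar n_je^{-iH't}-Y(t)\|\le C|t|\,r^dn_*^2\sum_{m\ge r}\frac{(CJn_*|t|)^m}{m!}.
\end{equation}
For $|t|\le r^{1/4}$ both errors decrease faster than any power of $r$, and so does the tail of $\check u$ outside this interval. Hence $Y_{j,r}=\int_{|t|\le r^{1/4}}\check u(t)Y(t)\,dt$ satisfies Eq.~\eqref{eq:local}. It is covariant under the sublattice translations, and independent of $M$ for large $M$.

\subsection{Fluctuations of the imbalance}

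In a product of filtered densities acting on $P_E$, the factors can be replaced by their approximants one at a time, starting from the left. Each factor then acts on vectors of bounded energy, and the total error is $O(r^{-p})$ for every $p$. Consider a single or double commutator of such densities, on sites that form a set of diameter $\ell$. The commutator of the approximants vanishes for $r=\lfloor\ell/5\rfloor$, so the original is $O(\ell^{-p})$ on $P_E$.

For $I=[\Phi[u],\Phi[v]]$, summation over the sites now shows two things. First, $\|[I,\Phi[w]]P_E\|\le CM^{-1/2}$. Second, $I$ is approximated on $P_E$, to any accuracy and uniformly in $M$, by an average $\bar O$ of the type in (A). Assumptions (A) and (B) therefore give
\begin{equation}
\|(I-c_{uv})\psi\|\to0,\qquad c_{uv}=\int[u(-\omega)v(\omega)-u(\omega)v(-\omega)]\,d\sigma(\omega).
\label{eq:cnumber}
\end{equation}

We also need a bound on $\Phi$ itself. Every tunneling event changes $D$ by $\pm2$, so
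\begin{equation}
0\le e^{i\theta D}Ke^{-i\theta D}=K+(\cos2\theta-1)T+\tfrac i2\sin2\theta\,[D,K].
\end{equation}
Both $T$ and $\frac12[D,K]$ have norm at most $2dJN$. Optimising $\theta$ for each vector in the range of $P_E$, we obtain $\|P_E[K,\Phi]P_E\|\le C\sqrt E$. This has two consequences:
\begin{equation}
\|\Phi[u]P_E\|\le C\quad\text{if }0\notin\operatorname{supp}u,\qquad
\|(1-P_\Lambda)\Phi P_E\|\le C\Lambda^{-1/2}\quad\text{if }\Lambda\ge2E .
\label{eq:phibounds}
\end{equation}
The first follows from $\Phi[u]=([K,\Phi])[u/\omega]$. For the second, put $Q=P_{2\Lambda}-P_\Lambda$, use $Q\Phi P_E=\int_0^\infty e^{-sK}Q[K,\Phi]P_Ee^{sK}ds$, and sum over $\Lambda,2\Lambda,4\Lambda,\dots$.

We compare the gas with the Bose Fock space over $L^2(\sigma)$. It has the vacuum $\Omega$, the Hamiltonian $K_\infty=\int\omega\,c_\omega^\dagger c_\omega\,d\sigma$ and the field $\phi=\int(c_\omega+c_\omega^\dagger)\,d\sigma$. For $u_1,\dots,u_k\in C_c^\infty((0,\infty))$ we associate the vectors
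\begin{equation}
X\psi=\Phi[u_1]\cdots\Phi[u_k]\psi\quad\longleftrightarrow\quad X\Omega=c^\dagger(u_1)\cdots c^\dagger(u_k)\Omega .
\label{eq:words}
\end{equation}
\emph{All scalar products among the vectors $X\psi$ and $\Phi(t)X\psi$ converge to those among $X\Omega$ and $\phi(t)X\Omega$.}

To see this, note that $\Phi[u_i]^\dagger$ lowers the energy and so annihilates $\psi$. Commute it to the right through $X$. Each commutator produced can be moved next to $\psi$ with an error $O(M^{-1/2})$ and then replaced by the number in Eq.~\eqref{eq:cnumber}. The remaining factors are bounded by Eq.~\eqref{eq:phibounds}. This is the Fock-space rule for an annihilation operator, and it settles the vectors $X\psi$.

For $\Phi X\psi$, take an even $\vartheta\in C_c^\infty(\mathbb R)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Put $\vartheta_\Lambda(\omega)=\vartheta(\omega/\Lambda)$, and let $w$ be the restriction of $\vartheta_\Lambda-\vartheta_\gamma$ to $\omega>0$, with $\gamma$ small and $\Lambda$ large. Then
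\begin{equation}
\Phi=\Phi[w]+\Phi[w]^\dagger+\Phi[\vartheta_\gamma]+(\Phi-\Phi[\vartheta_\Lambda]).
\end{equation}
The first two terms have been treated. The last is $O(\Lambda^{-1/2})$ on $X\psi$ by Eq.~\eqref{eq:phibounds}. The third commutes asymptotically with $X$ once $\vartheta_\gamma u_i=0$ for all $i$. Its limiting squared norm on $X\psi$ is then at most $C\int\vartheta_\gamma^2d\sigma$, which vanishes as $\gamma\to0$. In the same limits $w\to1$ in $L^2(\sigma)$, which proves the claim at $t=0$.

The case $t\ne0$ follows because $e^{-iKt}$ merely multiplies each $u_i$ by $e^{-i\omega t}$. The bounds on $[K,\Phi]$ and on $(1-P_\Lambda)\Phi P_E$ also give $\|\Phi(t)X\psi\|\le C(1+|t|)$.

\subsection{Coupling to the cavity}

Let $\Psi$ solve $i\partial_t\Psi=\lambda R(t)\phi(t)\Psi$, starting from the joint vacuum. This Hamiltonian is quadratic and bounded by $C(\mathcal N+1)$, where $\mathcal N$ counts all quanta. Hence $\Psi(t)$ is Gaussian, and $\mathcal N\Psi(t)$ is continuous in $t$.

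Choose orthonormal bases of atomic and field modes, the atomic ones in $C_c^\infty((0,\infty))$. Let $\Pi_m$ project onto the states with at most $m$ quanta, all in the first $m$ modes of either kind. As $\Pi_m$ commutes with $\mathcal N$ and tends strongly to $1$,
\begin{equation}
e_m=\int_0^td\tau\,\|(i\partial_\tau-\lambda R\phi)\Pi_m\Psi\|\to0\qquad(m\to\infty).
\end{equation}
Transfer $\Pi_m\Psi(\tau)$ to the finite lattice by Eq.~\eqref{eq:words}, in a fixed basis of monomials. The squared norm of its residual in Eq.~\eqref{eq:schr} is a finite combination of the scalar products above. By dominated convergence the integrated residual tends to $e_m$. By unitarity, the transferred vector is thus within $e_m+o(1)$ of $\Psi_M(t)$.

Finally, $e^{-sK}$ acts on $X\psi$ by $u_i\to e^{-s\omega}u_i$, and $(\psi,X\psi)=0$ for $k\ge1$, exactly as in Fock space. Letting $M\to\infty$ and then $m\to\infty$, we conclude that
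\begin{equation}
\lim_{M\to\infty}G_M(s,t)=G(s,t):=\big(\Psi(t),e^{-sK_\infty}\Psi(t)\big),\qquad0<s\le\infty .
\label{eq:limit}
\end{equation}

\section{Decay of the ground state}
\label{sec:decay}

\subsection{Second moments}

Extend $\sigma$ to an even measure on the real line and put $c_{-\omega}=c_\omega^\dagger$. The Langevin equations of the limiting model are linear. Their homogeneous part, for complex amplitudes $(\alpha,\alpha',\beta_\omega)$ that stand for $(a,a^\dagger,c_\omega)$, reads
\begin{equation}
\dot\alpha=-(\kappa+i\delta)\alpha-i\lambda\varphi,\qquad
\dot\alpha'=-(\kappa-i\delta)\alpha'+i\lambda\varphi,\qquad
\dot\beta_\omega=-i\omega\beta_\omega-i\lambda\sgn(\omega)\,x,
\label{eq:linear}
\end{equation}
with $x=\alpha+\alpha'$ and $\varphi=\int_{\mathbb R}\beta\,d\sigma$.

The normally ordered covariance starts from zero. It is propagated by Eq.~\eqref{eq:linear} in both indices, and its only sources are $-i\lambda$ in the equation for the mean of $c_\omega a$, $\omega>0$, and the conjugate term. Its atomic block, the operator on $L^2(\mathbb R,\sigma)$ whose kernel is the mean of $:\!c_\omega c_{\omega'}^\dagger\!:$, is therefore
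\begin{equation}
\mathsf N(t)=\int_0^td\tau\,\Big(-i\lambda|\beta^+(\tau)\rangle\langle\beta^{\alpha'}(\tau)|+i\lambda|\beta^-(\tau)\rangle\langle\beta^\alpha(\tau)|+\text{H.c.}\Big).
\label{eq:N}
\end{equation}
The four solutions start from $\alpha=1$, from $\alpha'=1$, and (for $\beta^\pm$) from the indicator function of $\pm\omega>0$, with all other amplitudes zero. We have $\mathsf N\ge-\frac12$, because $\mathsf N+\frac12$ is the symmetrised covariance.

The operator $e^{-sK_\infty}$ is the normally ordered exponential of $-\int_0^\infty q\,c^\dagger_\omega c_\omega\,d\sigma$, with $q=1-e^{-s|\omega|}$. Its Gaussian average is
\begin{equation}
G(s,t)=\det\big[1+q^{1/2}\mathsf N(t)q^{1/2}\big]^{-1/2}.
\label{eq:det}
\end{equation}
Equations~\eqref{eq:linear}--\eqref{eq:det} solve the problem at all finite times.

\subsection{Long times}

Equation~\eqref{eq:linear} implies $\ddot x+2\kappa\dot x+(\delta^2+\kappa^2)x=-2\delta\lambda\varphi$. Direct differentiation then gives
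\begin{equation}
\mathcal E=\frac12\int|\omega||\beta|^2d\sigma+\lambda\Re(\bar x\varphi)+\frac{|\dot x|^2+(\delta^2+\kappa^2)|x|^2}{4\delta},\qquad
\dot{\mathcal E}=-\frac\kappa\delta|\dot x|^2 .
\end{equation}
Since $|\varphi|^2\le\chi(0)\int|\omega||\beta|^2d\sigma$, the form $\mathcal E$ is positive definite by (B).

Each of our four solutions has finite $\mathcal E$, and so has its time derivative, by Eq.~\eqref{eq:moments}. Each is also the time derivative of a solution with finite $\mathcal E$. Indeed, the latter starts from $\beta_\omega=[i\beta_\omega(0)-\lambda\sgn(\omega)x_0]/\omega$, and the linear equation for its quadrature $x_0$ is solvable because $\epsilon(0)\neq0$. Applying $\dot{\mathcal E}=-\kappa|\dot x|^2/\delta$ to these three solutions, we get
\begin{equation}
\sup_\tau\int\big(|\omega|^{-1}+|\omega|^3\big)|\beta(\tau)|^2d\sigma<\infty,\qquad\int_0^\infty|x|^2d\tau<\infty .
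\label{eq:tails}
\end{equation}

Let a hat denote the transform $\int_0^\infty d\tau\,e^{iz\tau}$. For $\omega>0$, Eq.~\eqref{eq:linear} gives $\hat\beta_\omega(z)=B(z)/[i(\omega-z)]$, where $B=\beta_\omega(0)-i\lambda\hat x$ does not depend on $\omega$. With $g_\pm=(\kappa-iz\pm i\delta)^{-1}$, so that $g_+-g_-=-i\chi_C$, we find
\begin{equation}
B^\alpha=-\frac{i\lambda g_+}\epsilon,\qquad B^{\alpha'}=-\frac{i\lambda g_-}\epsilon,\qquad
B^+=\frac{1-\lambda^2\chi_C\chi_-}\epsilon,\qquad B^-=-\frac{\lambda^2\chi_C\chi_-}\epsilon .
\label{eq:B}
\end{equation}
Negative frequencies follow from the symmetry $(\alpha,\alpha',\beta_\omega)\to(\bar\alpha',\bar\alpha,\bar\beta_{-\omega})$.

Define $\beta_\infty$ as $B(\omega+i0)$ on the absolutely continuous part of $\sigma$, and as zero on the singular part. We claim that
\begin{equation}
\frac1t\int_0^td\tau\int(1+|\omega|)\,\big|e^{i\omega\tau}\beta_\omega(\tau)-\beta_\infty(\omega)\big|^2d\sigma\to0 .
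\label{eq:scatt}
\end{equation}
By Eq.~\eqref{eq:tails} it suffices to treat a compact interval $W\subset(0,\infty)$. Since the integrand is nonnegative, it also suffices to treat the Abel mean $2y\int_0^\infty d\tau\,e^{-2y\tau}$ as $y\to0$.

In the first quadrant $\Im\chi\ge0$ and $\Im(-1/\chi_C)\ge\kappa\Re z/\delta$. Therefore
\begin{equation}
|\chi_C/\epsilon|\le\big(\kappa\Re z/\delta+\lambda^2\Im\chi\big)^{-1}.
\end{equation}
It follows that $B$ and $|B|^2\Im\chi_+$ are bounded for $\Im z\le1$ and $\Re z$ in a slightly larger interval $W'\subset(0,\infty)$.

By Plancherel's theorem, the Abel mean of $\int_W|\beta|^2d\sigma$ equals $\int d\nu\,|B(\nu+iy)|^2p_y(\nu)$, where $p_y$ is the Poisson integral of $\sigma|_W$. The region $\nu\notin W'$ contributes $O(y)$, because $x\in L^2$. On $W'$ the integrand is bounded, since $\pi p_y\le\Im\chi_+$, and $p_y$ tends almost everywhere to the density of $\sigma|_W$. The limit is thus $\int_W|\beta_\infty|^2d\sigma$.

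The Abel mean of $e^{i\omega\tau}\beta_\omega(\tau)$ is $B(\omega+2iy)$. By dominated convergence, its scalar product with $\beta_\infty$ has the same limit. Expanding the square proves Eq.~\eqref{eq:scatt}.

We may now replace $\beta(\tau)$ by $e^{-i\omega\tau}\beta_\infty$ in Eq.~\eqref{eq:N}, with an error $o(t)$ in trace norm. What remains acts on the absolutely continuous subspace, which we regard as a subspace of $L^2(\mathbb R,d\omega)$. It has the form $\mathsf L_t=\int_0^te^{-i\omega\tau}\mathsf Le^{i\omega\tau}d\tau$, with $\mathsf L$ self-adjoint and of finite rank.

Let $S(\omega)=2\Im\chi(\omega)$, which is $2\pi$ times the density of $\sigma$. This is the continuous part of the dynamic structure factor. By Eq.~\eqref{eq:B}, the diagonal of the kernel of $\mathsf L$ at $\omega>0$ is
\begin{equation}
2\pi\mathsf L(\omega,\omega)=\frac{2\lambda^2S}{|\epsilon|^2}\Re\big[\bar g_--\lambda^2\chi_-\chi_C(\bar g_--\bar g_+)\big].
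\end{equation}
The second term in the bracket is $i\lambda^2\chi_-|\chi_C|^2$. It drops out because $\chi_-$ is real at positive frequencies. Hence $2\pi\mathsf L(\omega,\omega)=f(|\omega|)$, where
\begin{equation}
f(\omega)=\frac{\lambda^2S(\omega)\,S_R(\omega)}{|\epsilon(\omega)|^2},\qquad S_R(\omega)=\frac{2\kappa}{\kappa^2+(\delta+\omega)^2}.
\label{eq:f}
\end{equation}

The last ingredient is a limit theorem of the Szeg\H o--Kac type \cite{Kac}. For any self-adjoint $\mathsf L$ of finite rank and any Lipschitz function $F$ with $F(0)=0$,
\begin{equation}
\frac1t\tr F(\mathsf L_t)\to\int\frac{d\omega}{2\pi}F\big(2\pi\mathsf L(\omega,\omega)\big).
\label{eq:szego}
\end{equation}
We include the short proof. By Lidskii's inequality, $|\tr F(A)-\tr F(A')|\le\operatorname{Lip}(F)\|A-A'\|_1$. We may therefore approximate the vectors in $\mathsf L$ by step functions on finitely many disjoint closed intervals. The blocks of $\mathsf L_t$ between different intervals have bounded trace norm, since $1/(\omega-\omega')$ is smooth there.

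A diagonal block on an interval $W$ equals $kQ$. Here $k$ is the constant value of $2\pi\mathsf L(\omega,\omega)$, and $Q$ is the projection onto the time interval $[0,t]$, compressed to the frequencies in $W$. One has $0\le Q\le1$, $\tr Q=t|W|/2\pi$ and $\tr(Q-Q^2)=o(t)$. The inequality $|F(kv)-vF(k)|\le2|k|\operatorname{Lip}(F)\,v(1-v)$ for $0\le v\le1$ completes the proof.

\subsection{Decay rate and heating power}

We apply Eq.~\eqref{eq:szego} to $q^{1/2}\mathsf Lq^{1/2}$. We take $F(v)=\ln(1+v)$ for $v\ge-\frac12$, continued as a constant below. Lidskii's inequality also removes the $o(t)$ error made above, and the two signs of $\omega$ cancel the factor $\frac12$ in Eq.~\eqref{eq:det}. With Eq.~\eqref{eq:limit}, this proves our main result.

\emph{Under assumptions (A) and (B), for every $0<s\le\infty$,}
\begin{equation}
\boxed{\;-\lim_{t\to\infty}\frac1t\ln\lim_{M\to\infty}G_M(s,t)=\Gamma(s)=\int_0^\infty\frac{d\omega}{2\pi}\ln\Big[1+(1-e^{-s\omega})f(\omega)\Big].\;}
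\label{eq:main}
\end{equation}
\emph{In particular, the survival probability of the ground state decays at the rate}
\begin{equation}
\Gamma=\int_0^\infty\frac{d\omega}{2\pi}\ln[1+f(\omega)],
\label{eq:Gamma}
\end{equation}
\emph{which is positive if and only if $\sigma$ has an absolutely continuous part.}

The slope of $\Gamma(s)$ at $s=0$ is the heating power,
\begin{equation}
\mathcal P=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\lambda^2\,\omega\,S(\omega)S_R(\omega)}{|\epsilon(\omega)|^2}.
\label{eq:power}
\end{equation}
More precisely, $K/t\to\mathcal P$ in probability, in the same order of limits. Indeed, Eq.~\eqref{eq:main} at small $s$ and Chernoff's inequality exclude values of $K_\infty/t$ below $\mathcal P$. Equation~\eqref{eq:scatt} shows that the mean $\tr(|\omega|\mathsf N)/2t$ tends to $\mathcal P$, which then excludes values above it. The distribution of $K$ converges to that of $K_\infty$ by Eq.~\eqref{eq:limit}.

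Setting $\epsilon=1$ in Eq.~\eqref{eq:power} gives the golden-rule rate, Eq.~(9) of Ref.~\cite{Bezvershenko}, at zero temperature and for a continuous spectrum. The factor $|\epsilon|^{-2}$ does not disappear as $M\to\infty$, because $\eta^2$ multiplies an extensive susceptibility.

Two general bounds follow. First, Eq.~\eqref{eq:f} can be rearranged as
\begin{equation}
f=f_C\mathcal T,\qquad f_C(\omega)=\frac{\kappa^2+(\delta-\omega)^2}{4\delta\omega},\qquad
\mathcal T=\frac{4\,(\kappa\omega/\delta)\,\lambda^2\Im\chi}{|\chi_C^{-1}-\lambda^2\chi|^2}\le1 .
\label{eq:landauer}
\end{equation}
The inequality holds because the imaginary part of $\chi_C^{-1}-\lambda^2\chi$ is $-\kappa\omega/\delta-\lambda^2\Im\chi$. The function $f_C$ is the effective occupation of the cavity quadrature \cite{Sueiro}. Equation~\eqref{eq:main} thus has the form known for heat transport through harmonic junctions \cite{Saito}. The cavity plays the role of a hot lead, the gas that of a cold one, and $\mathcal T$ is the transmission between them.

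Second, $\chi/\epsilon=(\chi^{-1}-\lambda^2\chi_C)^{-1}$ is a Herglotz function of $z^2$. Its behaviour at infinity shows that its spectral measure has total mass $2\int_0^\infty\omega\,d\sigma$. On the positive axis its imaginary part is at least $S/(2|\epsilon|^2)$. Hence $\int_0^\infty\frac{d\omega}{2\pi}\,\omega S/|\epsilon|^2\le\int_0^\infty\omega\,d\sigma$. With $S_R(\omega)\le S_R(0)$ and Eq.~\eqref{eq:moments} we obtain
\begin{equation}
\mathcal P\le\mathcal P_{\max}=\frac{4\kappa\lambda^2}{\delta^2+\kappa^2}\lim\frac{|\langle T\rangle|}M,\qquad
\Gamma\le\int_0^{\omega_1}\frac{d\omega}{2\pi}\ln(1+f_C)+\frac{\mathcal P_{\max}}{\omega_1}
\label{eq:bounds}
\end{equation}
for every $\omega_1>0$. The bad-cavity estimate (A6) of Ref.~\cite{Bezvershenko} equals $\mathcal P_{\max}$, so it is an upper bound for all cavity parameters. Neither bound involves $\epsilon(0)$. The decay rate therefore stays bounded as the self-organisation threshold is approached.

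\section{The decay rate in the different phases}
\label{sec:phases}

Assumption (A) has a simple sufficient condition. Let $\Delta_M$ be the gap of $K$ at fixed $N$. For Hermitian $O$, Eq.~\eqref{eq:number} gives
\begin{equation}
\operatorname{Var}\bar O\le\frac{\langle[\bar O,[K,\bar O]]\rangle}{2\Delta_M}\le\frac C{M\Delta_M}.
\label{eq:gapA}
\end{equation}
Thus (A) holds whenever $M\Delta_M\to\infty$.

\subsection{Superfluid and supersolid phases}

In these phases the lowest excitations are expected to be phonons with $\Delta_M\propto M^{-1/d}$, which would imply (A) for $d\ge2$. Condition (B) says that the phase is stable against a change of the imbalance. We have not proved these two properties at finite $U$. Given them, Eq.~\eqref{eq:main} holds at any interaction strength.

The rate of Ref.~\cite{Nagy} corresponds to the lowest-order estimate of Eq.~\eqref{eq:Gamma}. Linearise the logarithm, set $\epsilon=1$ and $S_R=S_R(0)$, and count all of $\sigma$ as continuous. This gives $\eta^2S_R(0)\operatorname{Var}D$. A pure condensate with $\Theta=\langle D\rangle/N$ has $\operatorname{Var}D=N(1-\Theta^2)$. The outcome is the depletion rate per unit cell found there, multiplied by the $M/2$ cells.

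The exact result shows the limits of this estimate. In the Bogoliubov approximation $\sigma$ is a single sharp line, so $\Gamma=0$. The linear depletion is then a transient, which ends when cavity cooling balances the noise. Exponential decay requires a continuum, such as the one produced by Beliaev damping \cite{Konya}.

A gapless case can be treated without assumptions. Take hard-core bosons in one dimension with $h=0$ and $\rho<\frac12$. The Jordan--Wigner transformation maps $\psi$ to a Fermi sea, and Wick's theorem gives (A). The operator $D$ shifts the fermion momentum by $\pi$, so
\begin{equation}
S(\omega)=\frac2{\sqrt{16J^2-\omega^2}}\quad\text{for }4J\cos\pi\rho<\omega<4J,\qquad
\chi(0)=\frac1{2\pi J}\ln\frac{1+\sin\pi\rho}{\cos\pi\rho}.
\end{equation}
Condition (B) holds up to the threshold, and $\Gamma>0$.

This example also shows how large the screening effect can be. Let $\rho\to0$ at fixed $\rho\lambda^2\chi_C(0)<2J$, which is below threshold. The golden-rule power tends to the positive value $4J\rho\lambda^2S_R(4J)$. The continuum, however, has a width of order $\rho^2$, so Eq.~\eqref{eq:landauer} gives $\mathcal P=O(\rho^2)$. The ratio of the golden-rule power to the exact one diverges.

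\subsection{Mott and CDW phases}

Suppose that at $J=0$, for some chemical potential, the unique ground state has $n_e$ atoms on each even site and $n_o$ on each odd site. We take $n_e=n_o$ and $h=0$ for a Mott state, and $n_e>n_o$ and $h<0$ for a CDW. On each bond the tunneling is form bounded by $CJ$ times the local excitation energy plus one.

We can thus apply Theorem~1 of Yarotsky \cite{Yarotsky}, after grouping the sites into cells of side two. It concerns translation-invariant classical Hamiltonians with a unique gapped product ground state, on possibly infinite-dimensional sites. Under a sufficiently small, relatively form-bounded perturbation of finite range, the ground state stays unique and uniformly gapped, and its local averages converge as $M\to\infty$. Hence there is a gap $\Delta>0$ for all small $J$ and all large $M$. By continuity in $J$, the ground state has $N=(n_e+n_o)M/2$ atoms.

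Equation~\eqref{eq:gapA} now gives (A). The averages $\langle[\Phi[u],\Phi[v]]\rangle$ converge, because they are uniformly approximated by local averages. Together with the gap and Eq.~\eqref{eq:moments}, this implies that $\sigma_M$ converges and that $\chi(0)\le8dJ\rho/\Delta^2$. In the CDW, $\langle D\rangle/M$ converges to $(n_e-n_o)/2+O(J)$, so $\lambda$ stays bounded as $J\to0$. Condition (B) therefore holds for small $J$. \emph{Equation~\eqref{eq:main} is thus unconditional in the Mott and CDW phases at small tunneling, in every dimension.}

A gap does not by itself protect the ground state. Consider the half-filled hard-core chain with $h\ne0$, which has the gap $2|h|$. With $E_k=(h^2+4J^2\cos^2k)^{1/2}$, its spectral measure and the self-consistency condition are
\begin{equation}
d\sigma=\int_{-\pi/2}^{\pi/2}\frac{dk}{2\pi}\frac{4J^2\cos^2k}{E_k^2}\,\delta(\omega-2E_k)\,d\omega,\qquad
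\lambda^2\chi_C(0)\int_{-\pi/2}^{\pi/2}\frac{dk}{2\pi E_k}=1 .
\end{equation}
The second equation has a solution $h$ for every $\lambda>0$. It implies (B), since $\chi(0)=\int\frac{dk}{2\pi}\,4J^2\cos^2k/E_k^3<\int\frac{dk}{2\pi E_k}$. The measure is absolutely continuous, so $\Gamma>0$ at every pump strength and every $J>0$.

For the Mott state with $n$ atoms per site and finite $U$ we can only estimate $\Gamma$, since we have not proved that $\sigma$ has a continuous part. In lowest-order perturbation theory $\sigma$ is a particle--hole continuum near $\omega=U$, with weight $8d\,n(n+1)J^2/U^2$. Then $f$ is small, and Eq.~\eqref{eq:Gamma} gives
\begin{equation}
\Gamma\simeq8d\,n(n+1)\frac{J^2}{U^2}\,\frac{2\kappa\eta^2M}{\kappa^2+(\delta+U)^2}.
\end{equation}
This vanishes at $J=0$, in agreement with Ref.~\cite{Nagy}. At $J>0$ it exceeds the broadening $2\kappa\eta^2/(\kappa^2+\delta^2)$ found there by a factor proportional to $MJ^2/U^2$.

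\section{Discussion and summary}
\label{sec:sum}

We have shown that one formula, Eq.~\eqref{eq:main}, governs the loss of the ground state in every pure and stable phase of the cavity Bose--Hubbard model. Its input is the dynamic structure factor of the closed lattice gas at the cavity wave vector. It holds for any linewidth and red detuning, and for all pump strengths at which the phase is stable. What decides whether the ground state decays exponentially is the presence of a continuum at that wave vector.

Two features go beyond the golden rule. The gas screens the noise that heats it, which can change the heating power by an arbitrarily large factor. The excitations are also created in bunches, which produces the logarithm in Eq.~\eqref{eq:Gamma} and keeps the decay rate bounded near the transition.

The limit $M\to\infty$ is taken before the limit of long times, and we have given no rate of convergence in $M$. The lifetime $1/\Gamma$ refers to the many-body state and does not grow with $M$. Local observables are expected to change only on the longer scale $t\propto M$ studied in Refs.~\cite{Bezvershenko,Tolle,Sueiro}, which our result does not cover. Two further points remain open: a proof of (A) and (B) for the superfluid and supersolid at finite $U$, and a proof that the Mott spectrum at finite $U$ has a continuous part.

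\end{document}
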